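\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}[1]{C_{#1}^{(r)}}

\begin{document}

\title{Ramsey numbers of tight cycles in almost complete\\ and in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the $q$-colour Ramsey number of the $r$-uniform tight cycle on $n$ vertices. We prove that, with high probability, every $q$-colouring of the random $r$-uniform hypergraph on $(1+\mu)R$ vertices contains a monochromatic copy of this cycle, as soon as the average codegree is a large constant depending on $q$, $r$ and $\mu$. The number of vertices is asymptotically optimal, and the edge probability is optimal up to a constant factor. The result holds for all $q$ and $r$, and does not require knowing~$R$. We also show that the Ramsey property survives the deletion of a small proportion of the edges, and that $R/n$ converges along each residue class modulo~$r$. The proof combines the method by which Gishboliner, Glock, Michaeli and Sgueglia transferred the Alon--Frankl--Lov\'asz theorem with random walks of logarithmic length.
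\end{abstract}

\section{Introduction}\label{sec:intro}

Many Ramsey properties of complete graphs and hypergraphs are shared by much sparser random ones. For a fixed target, such \emph{transference} theorems were proved by R\"odl and Ruci\'nski~\cite{RR} for graphs, and by Friedgut, R\"odl and Schacht~\cite{FRS} and Conlon and Gowers~\cite{CG} for hypergraphs. When the target has linear size, one can ask for more, namely that the random host needs asymptotically no more vertices than the complete one. Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} proved this for hypergraph matchings, and further results on matchings and tilings appear in~\cite{ACFMPY,FMT,KM,LTWY}. These targets consist of small pieces which can be placed independently of each other.

In this paper we solve the problem for tight cycles. The \emph{tight cycle} $\cyc{n}$ is the $r$-uniform hypergraph (or \emph{$r$-graph}) on $n$ cyclically ordered vertices whose edges are the sets of $r$ consecutive vertices. We write $G\to_q H$ if every $q$-colouring of the edges of $G$ contains a monochromatic copy of $H$. The \emph{Ramsey number} $R_q(H)$ is the least $N$ with $K_N^{(r)}\to_q H$. Since tight cycles have bounded degree, $R_q(\cyc{n})=O(n)$ for fixed $q$ and $r$ (see~\cite{CFKO}). The following was proved for $r=3$ by Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS}, for $r=4$ by Lo and Pfenninger~\cite{LP}, and in general by Pfenninger~\cite{Pf}.

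\begin{theorem}[\cite{HLPRRS,LP,Pf}]\label{thm:known}
Let $r\ge3$. If $n$ tends to infinity through multiples of $r$, then $R_2(\cyc{n})=(1+\frac1r+o(1))n$.
\end{theorem}

The divisibility matters: it is also shown in~\cite{HLPRRS} that $R_2(C_n^{(3)})=(2+o(1))n$ when $3\nmid n$. For general $q$ and $r$, no asymptotic formula is known.

Let $\bG^{(r)}(N,p)$ be the random $r$-graph obtained from $K_N^{(r)}$ by keeping the edges independently with probability~$p$. Our main result transfers the Ramsey number of the tight cycle to this model, whatever its value may be.

\begin{theorem}[Transference theorem]\label{thm:main}
Given integers $r,q\ge2$ and $\mu>0$, there is a constant $C$ such that if
\[
N\ge(1+\mu)R_q(\cyc{n})\qquad\text{and}\qquad p\ge C/n,
\]
then $\bG^{(r)}(N,p)\to_q\cyc{n}$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

Neither condition can be substantially weakened. No host on fewer than $R_q(\cyc{n})$ vertices has the Ramsey property. Moreover, the expected number of copies of $\cyc{n}$ is at most $(pN)^n$, so for $p\le 1/(2N)$ there is typically no copy at all. Together with Theorem~\ref{thm:known}, we obtain for instance that if $pN\to\infty$, then w.h.p.\ every $2$-colouring of $\bG^{(r)}(N,p)$ has a monochromatic tight cycle on $(\frac{r}{r+1}-o(1))N$ vertices.

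For paths in graphs, results of this kind are due to Letzter~\cite{Le16} for two colours and to Dudek and Pra{\l}at~\cite{DP} for three. Cycles of prescribed length were studied by Krivelevich, Kronenberg and Mond~\cite{KKM}. Bennett, DeBiasio, Dudek and English~\cite{BDDE} extended the two-colour result to \emph{loose} cycles in hypergraphs. To our knowledge, the problem for tight cycles was open even for $r=3$ and $q=2$. The closest result that we know of is by Allen, Parczyk and Pfenninger~\cite{APP}, who found tight Hamilton cycles in subgraphs of $\bG^{(r)}(N,p)$ with large minimum codegree when $p\ge N^{-1+\eps}$.

The same proof gives a \emph{defect} version for almost complete hosts. It also shows that the constant in the Ramsey number is well defined.

\begin{theorem}[Defect theorem]\label{thm:defect}
Let $r,q\ge2$ be integers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given $\mu>0$, there are $\eps>0$ and $n_0$ such that if $n\ge n_0$ and $N\ge(1+\mu)R_q(\cyc{n})$, then $G\to_q\cyc{n}$ for every $r$-graph $G$ with $N$ vertices and at least $(1-\eps)\binom Nr$ edges.
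\item The ratio $R_q(\cyc{n})/n$ converges as $n\to\infty$ in any fixed residue class modulo~$r$.
\end{enumerate}
\end{theorem}

Almost complete hosts arise naturally here. Upper bounds on Ramsey numbers of cycles are usually proved by {\L}uczak's method~\cite{Lu}, in which one looks for a monochromatic connected matching in an almost complete cluster graph. For graphs, Letzter~\cite{Le22} showed that it suffices to consider complete graphs, using the structure theory of graph matchings. This theory is not available for $r\ge3$.

We use instead the key idea of~\cite{GGMS}. One applies the theorem for complete hypergraphs as a black box inside vertex sets of a large constant size~$k$, keeps the sets which give the most popular colour, and almost covers the host by such sets with little overlap. For cycles there are two new obstacles. First, the pieces found in different $k$-sets have to be joined, so it is not enough that they agree in colour. We also make them agree in $r-1$ vertices. This leaves only a polynomially small proportion of the sets, which the covering theorem of~\cite{GGMS} can tolerate. Second, for $p=C/N$ a tight path typically has only a bounded number of extensions, so a greedy construction gets stuck. We show that a random tight walk of length $\kappa\log N$, for a suitable constant $\kappa$, is short enough not to repeat a vertex and yet long enough to spread over a positive proportion of all $(r-1)$-tuples.

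The argument also applies to Tur\'an problems. Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} proved the following hypergraph Erd\H{o}s--Gallai theorem. If $r\ge3$, $\delta>0$ and $k$ is large, then for all $\alpha\in[0,1]$, every $k$-vertex $r$-graph with at least $(\alpha+\delta)\binom kr$ edges contains $\cyc{m}$ for each multiple $m$ of $r$ with $r<m\le\alpha k$. We transfer this as well; for graphs, see~\cite{KKM}.

\begin{theorem}[Density theorem]\label{thm:density}
Given $r\ge3$ and $\mu>0$, there is a constant $C$ such that for $p\ge C/N$, w.h.p.\ $\bG^{(r)}(N,p)$ has the following property. For all $\alpha\in[0,1]$, every subgraph with at least $(\alpha+\mu)p\binom Nr$ edges contains $\cyc{n}$ for each multiple $n$ of $r$ with $\log N\le n\le\alpha N$.
\end{theorem}

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:defect} contains a lifting theorem, which turns short cycles in a dense hypergraph into long cycles in a sparse one. In Section~\ref{sec:transference} we derive Theorems~\ref{thm:main}--\ref{thm:density} from it, and Section~\ref{sec:remarks} lists some open questions. Appendix~\ref{app:model} proves the form of the dense model theorem that we need.

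\medskip
\noindent\textbf{Notation.}
Throughout, $r\ge2$ and $V:=[N]$. The \emph{codegree} of an $(r-1)$-set is the number of edges containing it. A \emph{walk} in an $r$-graph is a sequence of at least $r$ vertices in which any $r$ consecutive entries form an edge. It is a \emph{path} if its entries are distinct. Its \emph{start} and \emph{end} are the tuples of its first and of its last $r-1$ entries. Sequences are concatenated by juxtaposition.

For an ordered edge $e=(x_1,\dots,x_r)$, put $e^-:=(x_1,\dots,x_{r-1})$ and $e^+:=(x_2,\dots,x_r)$. For $A,B\subseteq V^{r-1}$, let $e_G(A,B)$ be the number of ordered edges $e$ of $G$ with $e^-\in A$ and $e^+\in B$.

Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left, each sufficiently small in terms of those to its right. Logarithms are natural, and w.h.p.\ means with probability $1-o(1)$ as $N\to\infty$.

\section{Proof of the lifting theorem}\label{sec:defect}

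A sparse hypergraph $G$ has no edges at all in a typical set of constant size, so we look for short cycles in a dense approximation of it. Given $r$-graphs $G$ and $D$ on $V$, we call $D$ an \emph{$(\eta,p)$-model} of $G$ if
\begin{equation}\label{eq:model}
e_G(A,B)\ge p\bigl(e_D(A,B)-\eta N^r\bigr)\qquad\text{for all }A,B\subseteq V^{r-1}.
\end{equation}
The goal of this section is the following statement.

\begin{theorem}[Lifting theorem]\label{thm:lift}
Let $1/C\ll\eta\ll1/k\ll\beta,\mu,1/r$ and $p\ge C/N$. Then w.h.p.\ $\Gamma\sim\bG^{(r)}(N,p)$ has the following property. Let $G\subseteq\Gamma$, let $D$ be an $(\eta,p)$-model of $G$, and let $r<m\le k$. Suppose that $D[F]$ contains $\cyc{m}$ for at least $\beta\binom Nk$ sets $F\in\binom Vk$. Then $G$ contains $\cyc{n}$ for every $n\equiv m\pmod r$ with $\log N\le n\le(\frac mk-\mu)N$.
\end{theorem}

Here is the strategy. We first find in $D$ a set $S$ of permitted starts and a set $T$ of permitted ends. Almost every tuple in $T$ will be joined to almost every tuple in $S$ by many walks of bounded length, and the edges leading from $S$ to $T$ will robustly contain a large matching. The cycle in $G$ then alternates between paths of logarithmic length from $S$ to $T$ and connections of bounded length from $T$ back to~$S$. The matching tells us where to put the paths. The connections use only $O(N/\log N)$ vertices in total, so they fit into a small random reservoir, as in the work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

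The matching comes from the covering theorem of~\cite{GGMS}. We quote it with the explicit conditions given in the remark which follows it there. It is important for us that $\beta$ may tend to $0$ as $k$ grows.

\begin{theorem}[{\cite[Theorem~2.1]{GGMS}}]\label{thm:cover}
Let $\alpha,\beta\in(0,1)$, and let $b,k,N$ be positive integers with $(1-\alpha)^{b+1}<\beta/2$, $k\ge b+1$ and $N\ge\max\{2k(k+1),2k/(1-\alpha)\}$. Put $s:=\lceil(1-\alpha)N/k\rceil$. In any family of at least $\beta\binom Nk$ subsets of $[N]$ of size $k$, one can find $F_1,\dots,F_s$ whose union has at least $(k-b)s$ elements.
\end{theorem}

Given $D$, tuples $u,v\in V^{r-1}$ and an integer $i\ge0$, let $w_i(u,v)$ be the proportion of sequences $z\in V^i$ for which $uzv$ is a walk in~$D$.

\begin{lemma}\label{lem:structure}
Let $1/N\ll\zeta\ll\gamma\ll1/k\ll\beta,\mu,1/r$, let $\mu k\le m\le k$, and put $\ell:=m+rk$. Let $D$ be an $r$-graph on $V$ such that $D[F]$ contains $\cyc{m}$ for at least $\beta\binom Nk$ sets $F\in\binom Vk$. Then there are $S,T\subseteq V^{r-1}$ with the following properties, where $D'$ consists of the edges of $D$ which have an ordering $e$ with $e^-\in S$ and $e^+\in T$.
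\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} After the deletion of any set of at most $\frac12k^{-2r}\binom Nr$ edges, $D'$ has a matching which covers at least $(\frac mk-\frac\mu2)N$ vertices.
\item\label{S2} All but at most $\gamma N^{2r-2}$ pairs $(u,v)\in T\times S$ satisfy $w_\ell(u,v)\ge\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta:=k^{-2k}$. For $x\in V^{r-1}$, define
\begin{align*}
S(x)&:=\{v: w_i(x,v)\ge\theta\text{ for some }r\le i\le m\text{ with }i\equiv0\ (\mathrm{mod}\ r)\},\\
T(x)&:=\{u: w_i(u,x)\ge\theta\text{ for some }0\le i\le m\text{ with }i\equiv m+1\ (\mathrm{mod}\ r)\}.
\end{align*}
We will take $S=S(x)$ and $T=T(x)$ for a suitable~$x$.

In each set $F$ from the hypothesis, fix a copy of $\cyc{m}$ and list its vertices in cyclic order as $x\,y_1\dots y_{m-r+1}$, where $x\in V^{r-1}$. We call $x$ the \emph{root} of $F$. The ordered edges
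\[
e_j:=(y_{(j-1)r+1},\dots,y_{jr}),\qquad 2\le j\le\lfloor(m-r+1)/r\rfloor,
\]
form a matching $M_F$ which has at least $m/r-3$ edges and avoids the root. Call $F$ \emph{typical} if $e_j^-\in S(x)$ and $e_j^+\in T(x)$ for all these~$j$.

Along the cycle, there are $(j-1)r$ vertices between $x$ and $e_j^-$, and $m-r+1-jr$ vertices between $e_j^+$ and~$x$. So a set $F$ which is not typical contains a path $uzv$ with $z\in V^i$, $i\le m$ and $w_i(u,v)<\theta$. For each $i$, there are at most $\theta N^{h}$ such paths in $D$, where $h:=i+2r-2$. Each of them lies in at most $(k/N)^h\binom Nk$ sets of size $k$, and in none if $h>k$. As $(k+1)k^k\theta\le\beta/2$, at least $\frac\beta2\binom Nk$ sets are typical.

Put $k':=k-r+1$. Let $\cF_x\subseteq\binom V{k'}$ be the family obtained by removing the root from each typical set with root~$x$. Then
\[
\sum_{x\in V^{r-1}}|\cF_x|\ge\frac\beta2\binom Nk\ge\frac{\beta N^{r-1}}{4k^{r-1}}\binom N{k'}\ge 2k^{-r}N^{r-1}\binom N{k'}.
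\]
Hence at least $k^{-r}N^{r-1}$ tuples $x$ satisfy
\begin{equation}\label{eq:popular}
|\cF_x|\ge k^{-r}\binom N{k'}.
\end{equation}

We select one of them by dependent random choice (see~\cite{FS}). Call a pair $(u,v)$ \emph{weak} if it belongs to $T(x)\times S(x)$ for fewer than $\gamma k^{-r}N^{r-1}$ tuples~$x$. Summed over all $x$, the number of weak pairs in $T(x)\times S(x)$ is at most $\gamma k^{-r}N^{3r-3}$. So we can fix an $x$ satisfying~\eqref{eq:popular} for which this number is at most $\gamma N^{2r-2}$. Let $S:=S(x)$ and $T:=T(x)$.

To prove~\ref{S1}, note that the proportion of $k'$-sets containing a deleted edge is at most $\frac12k^{-2r}\binom{k'}r\le\frac12k^{-r}$. After discarding them, at least $\frac12k^{-r}\binom N{k'}$ members of $\cF_x$ remain. Since $k$ is large, Theorem~\ref{thm:cover} applies to this family with $\alpha:=\mu/4$ and $b:=\lfloor\sqrt k\rfloor$. It gives sets $F_1,\dots,F_s$ with $s\ge(1-\mu/4)N/k$ and
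\[
\sum_{i=1}^s\bigl|F_i\cap(F_1\cup\dots\cup F_{i-1})\bigr|=k's-|F_1\cup\dots\cup F_s|\le bs.
\]
Each $F_i$ contains a matching of at least $m/r-3$ undeleted edges of $D'$. Remove from it the edges which meet $F_1\cup\dots\cup F_{i-1}$. At most $bs$ edges are removed altogether. The others form a matching which covers at least $(m-3r-rb)s\ge(\frac mk-\frac\mu2)N$ vertices.

To prove~\ref{S2}, let $(u,v)$ be a pair which is not weak. By the pigeonhole principle, there are $0\le i\le m$ and $r\le i'\le m$ with $i\equiv m+1$ and $i'\equiv0\pmod r$ such that $w_i(u,x')\ge\theta$ and $w_{i'}(x',v)\ge\theta$ for at least $\gamma k^{-r}(k+1)^{-2}N^{r-1}$ tuples~$x'$. Concatenating these walks gives
\[
w_j(u,v)\ge\gamma k^{-r}(k+1)^{-2}\theta^2,\qquad\text{where }j:=i+(r-1)+i'.
\]
We have $r\le j\le\ell$ and $j\equiv\ell\pmod r$. So it suffices to show that $w_{j+r}(u,v)\ge w_j(u,v)^{2^r}$ for all $j\ge r$, and to apply this at most $2k$ times.

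Choose $z_1,\dots,z_j,z_1',\dots,z_r'\in V$ independently and uniformly. Consider the $2^r$ sequences obtained from $uz_1\dots z_jv$ by replacing some of $z_1,\dots,z_r$ by their primed versions. By $r$ applications of the Cauchy--Schwarz inequality, all of them are walks with probability at least $w_j(u,v)^{2^r}$. In this case $u\,z_1\dots z_r\,z_1'\dots z_r'\,z_{r+1}\dots z_j\,v$ is a walk as well.
\end{proof}

We turn to the paths of logarithmic length. The next lemma provides a positive proportion of all conceivable pairs of start and end, even though the codegrees may be bounded.

\begin{lemma}\label{lem:spread}
Let $1/C\ll c\ll\kappa\ll d,1/r$ and $p\ge C/N$. Then w.h.p.\ $\Gamma\sim\bG^{(r)}(N,p)$ has the following property. Let $H\subseteq\Gamma$ be $r$-partite with parts $U_1,\dots,U_r$, with at least $dpN^r$ edges and with all codegrees at most $2pN$. Let $L$ be an integer with $\kappa\log N\le L\le2\kappa\log N$. Then at least $cN^{2r-2}$ pairs of tuples are the start and the end of an $L$-vertex path in $H$ which visits the parts in the order $U_1,\dots,U_r,U_1,\dots$.
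\end{lemma}

\begin{proof}
Put $\Delta:=pN$ and choose constants with $c\ll a_{r-1}\ll\dots\ll a_1\ll\lambda\ll\kappa$. The \emph{link} of an $(r-2)$-set $Q$ is the graph of all pairs which form an edge together with~$Q$. For $b\ge3$, a \emph{$b$-loop} is a walk $x_1\dots x_{b+r-1}$ whose only repetition is $x_1=x_{b+r-1}$. We first check that w.h.p.\ $\Gamma$ satisfies the following.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} For $a\in\{a_1,\dots,a_{r-1}\}$, every set $X$ of at most $aN$ vertices spans at most $3a\Delta|X|$ edges in each link.
\item\label{P2} For $3\le b\le\log N$, the number of $b$-loops is at most $N^{r-3/2}\Delta^b$.
\end{enumerate}
For~\ref{P1}, let $1\le s\le aN$, and put $h:=3a\Delta$ and $y:=s/(2aN)\le1/2$. A given $s$-set spans at least $hs$ edges in a given link with probability at most $(\mathrm{e}sp/(2h))^{hs}\le y^{hs}$. Since $h$ is large in terms of $a$, we have $\binom Ns\le(\mathrm{e}/(2ay))^s\le y^{-hs/2}$. Also $y^s\le y2^{1-s}\le1/(2aN)$. So~\ref{P1} fails for $a$ with probability at most $N^{r-1}(2aN)^{-h/2}=o(1)$.

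For~\ref{P2}, note that the $b$ edges of a $b$-loop are distinct. Indeed, the first $b-1$ of them are the edges of a path, and the last one is the only edge containing both $x_1$ and $x_{b+r-2}$. So the expected number of $b$-loops is at most $N^{b+r-2}p^b=N^{r-2}\Delta^b$, and Markov's inequality applies.

Fix $\Gamma$ with these properties, let $H$ be as in the statement, and put $\delta:=d/2$. As long as some $(r-1)$-set has positive codegree less than $\delta\Delta$, delete all edges containing it. We may thus assume that $e(H)\ge\delta N^{r-1}\Delta$ and that all positive codegrees lie between $\delta\Delta$ and $2\Delta$.

Define a random walk $x_1\dots x_L$ in $H$ as follows. Let $(x_1,\dots,x_r)\in U_1\times\dots\times U_r$ be a uniformly random edge. For $j\ge1$, choose $x_{j+r}$ uniformly among the vertices \emph{other than $x_j$} which form an edge with $x_{j+1},\dots,x_{j+r-1}$. This walk visits the parts in the required order. Each step has a symmetric transition matrix on the edges of $H$, so every edge of the walk is uniformly distributed in~$H$. Moreover, for $j\ge r$ and any history, $x_j$ takes each value with probability at most
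\begin{equation}\label{eq:step}
\frac1{\delta\Delta-1}\le\frac2{\delta\Delta}.
\end{equation}

\begin{claim}\label{cl:path}
The walk is a path with probability at least $1/2$.
\end{claim}

\begin{proof}[Proof of claim]
Entries at distance at most $r$ are distinct by construction. So if there is a repetition, then a closest pair of equal entries bounds a $b$-loop with $3\le b\le L$. A given $b$-loop occurs at a given position with probability at most
\[
\frac1{e(H)}\Bigl(\frac2{\delta\Delta}\Bigr)^{b-1}\le N^{1-r}\Bigl(\frac2{\delta\Delta}\Bigr)^{b}.
\]
By~\ref{P2}, a repetition has probability at most $L^2N^{-1/2}(2/\delta)^L$. This is $o(1)$, as $L\le2\kappa\log N$ and $\kappa\ll d$.
\end{proof}

To see that the walk spreads out, define operators $\Phi$ and $\Psi$ on functions $f\colon V^{r-1}\to\mathbb R$ by
\[
(\Phi f)(yw):=\frac1\Delta\sum_{v:\ vyw\text{ is an edge of }H}f(vy),\qquad(\Psi f)(yw):=\frac1N\sum_{v\in V}f(vy),
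\]
where $y\in V^{r-2}$ and $w\in V$. Let $\EE f$ be the average of $f$, and let $\|f\|:=(\EE f^2)^{1/2}$. We use the standard fact that a non-negative matrix with row sums at most $s$ and column sums at most $s'$ has operator norm at most $\sqrt{ss'}$. It gives $\|\Phi f\|\le2\|f\|$ and $\|\Psi f\|\le\|f\|$. Note also that $\Psi^{r-1}f$ is the constant function $\EE f$.

\begin{claim}\label{cl:operator}
Let $f\ge0$ and $a\in\{a_1,\dots,a_{r-1}\}$. Then $\Phi f\le\frac6a\Psi f+h$ pointwise, for some $h\ge0$ with $\|h\|\le7\sqrt a\,\|f\|$.
\end{claim}

\begin{proof}[Proof of claim]
Fix $y\in V^{r-2}$ and let $H_y$ be its link in $H$, which is empty if $y$ has a repeated entry. The graph $H_y$ has maximum degree at most $2\Delta$. Put $g(v):=f(vy)$ and $g^*(w):=(\Phi f)(yw)$. Let $\bar g$ be the average of $g$, so that $(\Psi f)(yw)=\bar g$ for every~$w$. The average of $g^*$ is at most $2\bar g$, so the set
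\[
X:=\{v\in V: g(v)+g^*(v)>3\bar g/a\}
\]
has size at most $aN$. Let $h(yw):=0$ for $w\notin X$. For $w\in X$, let $h(yw):=\Delta^{-1}\sum_v g(v)$, where $v$ ranges over the neighbours of $w$ in $H_y[X]$. If $w\notin X$, then $g^*(w)\le3\bar g/a$. If $w\in X$, then the neighbours outside $X$ contribute at most $6\bar g/a$ to $g^*(w)$. This proves the pointwise inequality.

We bound $h$ by an orientation argument of Hayes~\cite{Ha}. By~\ref{P1}, the graph $H_y[X]$ is $6a\Delta$-degenerate, so it has an orientation with outdegrees at most $6a\Delta$. Its adjacency matrix is the sum of the matrix of this orientation and its transpose, and hence has norm at most $2\sqrt{6a\Delta\cdot2\Delta}\le7\sqrt a\,\Delta$. Therefore $\sum_wh(yw)^2\le49a\sum_vf(vy)^2$. Now sum over~$y$.
\end{proof}

Let $f\ge0$ and $B_j:=\prod_{i=1}^j(6/a_i)$. Applying Claim~\ref{cl:operator} to $B_{j-1}\Psi^{j-1}f$ with $a=a_j$, we find inductively that $\Phi^jf\le B_j\Psi^jf+h_j$ for $j\le r-1$, where $h_0=0$ and
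\[
\|h_j\|\le2\|h_{j-1}\|+7\sqrt{a_j}\,B_{j-1}\|f\|.
\]
By the choice of the $a_j$, this yields
\begin{equation}\label{eq:contract}
\|\Phi^{r-1}f\|\le B_{r-1}\EE f+\lambda\|f\|.
\end{equation}

Condition on the start of the walk, and let $f_j(u)$ be $N^{r-1}$ times the conditional probability that $(x_{j+1},\dots,x_{j+r-1})=u$. Then $\EE f_j=1$ and $\|f_j\|\le N^{(r-1)/2}$. By~\eqref{eq:step}, we have $f_{j+1}\le\frac2\delta\Phi f_j$. Put $B:=(2/\delta)^{r-1}B_{r-1}$. Since $\lambda\ll\kappa$, inequality~\eqref{eq:contract} gives
\[
\|f_{j+r-1}\|\le B+\mathrm{e}^{-r^2/\kappa}\|f_j\|.
\]
Going back from the end of the walk, we can apply this at least $L/r\ge(\kappa/r)\log N$ times. Thus $\|f_{L-r+1}\|\le2B+N^{-r}N^{(r-1)/2}\le3B$.

Each start has probability at most $2\Delta/e(H)\le\frac2\delta N^{1-r}$. So the joint density of start and end, relative to the uniform measure on $V^{r-1}\times V^{r-1}$, has $L^2$-norm at most $6B/\delta$. Let $\cR$ be the set of pairs counted in the lemma. By Claim~\ref{cl:path} and the Cauchy--Schwarz inequality,
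\[
\frac12\le\frac{6B}\delta\Bigl(\frac{|\cR|}{N^{2r-2}}\Bigr)^{1/2}.
\]
Hence $|\cR|\ge cN^{2r-2}$.
\end{proof}

The last ingredient moves connections of bounded length from the model to the sparse hypergraph.

\begin{lemma}\label{lem:count}
Let $D$ be an $(\eta,p)$-model of an $r$-graph $G$ whose codegrees are at most $2pN$. Let $X,Y\subseteq V^{r-1}$ and $W_1,\dots,W_\ell\subseteq V$. If $X\times W_1\times\dots\times W_\ell\times Y$ contains more than $2^{\ell+r}\eta N^{\ell+2r-2}$ walks of $D$, then it contains a walk of~$G$.
\end{lemma}

\begin{proof}
Put $b:=\ell+r-1$. Let $x=(x_1,\dots,x_{b+r-1})$ be a uniformly random sequence of vertices, and write $e_j:=(x_j,\dots,x_{j+r-1})$. Let $\iota(x)$ indicate that $x$ lies in the given product set, and define
\[
\Lambda_j:=\EE\Bigl[\iota(x)\prod_{i\le j}p^{-1}1_G(e_i)\prod_{j<i\le b}1_D(e_i)\Bigr]\qquad(0\le j\le b).
\]
Averaging over the entries before and after $e_j$, we can write
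\[
\Lambda_{j-1}-\Lambda_j=\EE\bigl[(1_D-p^{-1}1_G)(e_j)\,f(e_j^-)\,g(e_j^+)\bigr],
\]
where $0\le g\le1$, and $0\le f\le2^{j-1}$ by the codegree condition. Every $[0,1]$-valued function is a convex combination of indicator functions, so~\eqref{eq:model} bounds this difference by $2^{j-1}\eta$. Hence $\Lambda_b\ge\Lambda_0-2^b\eta>0$.
\end{proof}

We use Chernoff's inequality (see~\cite{JLR}) in the following form. If $\Gamma\sim\bG^{(r)}(N,p)$, $\phi\colon\binom Vr\to[0,1]$ and $0<\tau<1$, then
\begin{equation}\label{eq:chernoff}
\PP\Bigl[\,\Bigl|\sum_{e\in\Gamma}\phi(e)-p\sum_{e\in\binom Vr}\phi(e)\Bigr|>\tau p\tbinom Nr\Bigr]\le2\exp\Bigl(-\frac{\tau^2p}3\tbinom Nr\Bigr).
\end{equation}
For $p\ge C/N$ with $C$ large, this permits a union bound over $2^{O(N^{r-1})}$ functions~$\phi$. We can now assemble the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Choose further constants such that
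\[
1/C\ll\eta\ll\zeta\ll\gamma\ll c\ll\kappa\ll d\ll1/t_1\ll\eps\ll1/k.
\]
For a family $\cA$ of $(r-1)$-sets, apply~\eqref{eq:chernoff} with $\phi(e):=|\{A\in\cA:A\subseteq e\}|/r$. It shows that w.h.p., for every $\cA$, the codegrees in $\Gamma$ of the members of $\cA$ sum to at most $pN|\cA|+\frac\eta2p\binom Nr$. If $\cA$ consists of the sets of codegree above $2pN$, then $pN|\cA|$ is at most half of this sum. So at most $\eta p\binom Nr$ edges contain such a set. Fix $\Gamma$ with this property and the property in Lemma~\ref{lem:spread}.

Let $G$, $D$, $m$ and $n$ be as in the statement, and note that $m\ge\mu k$. After deleting the edges just described, we may assume that all codegrees of $G$ are at most $2pN$ and that $D$ is a $(2\eta,p)$-model of~$G$. Let $S$, $T$, $D'$ and $\ell$ be given by Lemma~\ref{lem:structure}.

\medskip
\noindent\emph{Lengths and locations of the paths.}
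Choose an integer $J\equiv1\pmod r$ within distance $r$ of $2n/(3\kappa\log N)$. Since $n\ge\log N$ and $\kappa$ is small, we have $J\ge3$, and $(n-J\ell)/J$ lies between $1.4\kappa\log N$ and $1.6\kappa\log N$. Moreover, $r$ divides $n-J\ell$, as $n\equiv m\equiv\ell\pmod r$. So there are multiples $L_1,\dots,L_J$ of $r$ between $\kappa\log N$ and $2\kappa\log N$ with
\begin{equation}\label{eq:length}
L_1+\dots+L_J+J\ell=n.
\end{equation}

Apply the weak hypergraph regularity lemma~\cite{Ch} to $D'$. It gives an equipartition $V_1,\dots,V_t$ of $V$ with $1/\eps\le t\le t_1$ in which all but at most $\eps\binom tr$ sets $I\in\binom{[t]}r$ are \emph{regular}. This means that for all $U_i\subseteq V_i$ with $|U_i|\ge\eps|V_i|$, the $r$-partite densities of $D'$ on $(U_i)_{i\in I}$ and on $(V_i)_{i\in I}$ differ by at most~$\eps$. Call $I$ \emph{good} if it is regular and the latter density is at least $2\eps$. All but at most $4\eps N^r$ edges of $D'$ have one vertex in each cluster of some good~$I$. By~\ref{S1}, there is a matching $M$ of such edges with $r|M|\ge(\frac mk-\frac\mu2)N$. In particular, $n\le(1-\frac\mu2)r|M|$.

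Let $m_I$ be the number of edges of $M$ which belong to~$I$. We assign good sets $I_1,\dots,I_J$ one after the other, where the \emph{load} of $I$ is the sum of $L_j/r$ over the indices $j$ assigned to it so far. By~\eqref{eq:length}, at each step some $I$ has load less than $(1-\frac\mu2)m_I$, and we choose such an~$I$. The final load of each $I$ is then at most $(1-\frac\mu2)m_I+\log N$. Since $\sum_{I\ni i}m_I\le|V_i|$, we get
\begin{equation}\label{eq:load}
\sum_{j:\ i\in I_j}L_j/r\le(1-\mu/3)|V_i|\qquad\text{for all }i\in[t].
\end{equation}
A \emph{$j$-frame} is a union $U=\bigcup_{i\in I_j}U_i$ of sets $U_i\subseteq V_i$ of size $\lceil\eps|V_i|\rceil$.

\begin{claim}\label{cl:frame}
For every $j$-frame $U$, there is a set $\cR\subseteq S\times T$ of at least $cN^{2r-2}$ pairs, each of which is the start and the end of a path in $G[U]$ with exactly $L_j/r$ vertices in every~$U_i$.
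\end{claim}

\begin{proof}[Proof of claim]
The density of $D'$ on $(U_i)_{i\in I_j}$ is at least~$\eps$. By the pigeonhole principle, we can relabel these sets as $U_1,\dots,U_r$ so that the sets $A:=S\cap(U_1\times\dots\times U_{r-1})$ and $B:=T\cap(U_2\times\dots\times U_r)$ satisfy
\[
e_D(A,B)\ge\frac\eps{r!}|U_1|\cdots|U_r|\ge2dN^r.
\]
Then $e_G(A,B)\ge dpN^r$. Apply Lemma~\ref{lem:spread} with $L=L_j$ to the $r$-partite $r$-graph formed by the edges counted in $e_G(A,B)$. As $r$ divides $L_j$, the resulting paths start in $A$ and end in~$B$.
\end{proof}

\noindent\emph{The reservoir.}
Choose disjoint sets $W_1,\dots,W_\ell$ by assigning the vertices independently, each to $W_i$ with probability $\xi:=\mu/(10\ell)$ for every $i$, and otherwise to none of them. Let $W$ be their union. Suppose that $w_\ell(u,v)\ge\zeta$. The number of $z\in W_1\times\dots\times W_\ell$ for which $uzv$ is a walk in $D$ has expectation at least $(1-o(1))\xi^\ell\zeta N^\ell$. Changing the assignment of one vertex changes it by at most $\ell N^{\ell-1}$. By the bounded differences inequality (see~\cite{JLR}) and a union bound, we can fix an outcome in which this number is at least $\xi^\ell\zeta N^\ell/2$ for all such pairs $(u,v)$, and in which $|W\cap V_i|\le\mu|V_i|/6$ for all $i\in[t]$.

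Call a subset of $V^{r-1}$ \emph{large} if it has at least $cN^{r-1}/2$ elements.

\begin{claim}\label{cl:connect}
Let $X\subseteq T$ and $Y\subseteq S$ be large, and let $Z\subseteq W$ with $|Z|\le J\ell$. Then $G$ has a walk $uzv$ in which $u\in X$, $v\in Y$, and $z$ consists of $\ell$ distinct vertices of $W\setminus Z$.
\end{claim}

\begin{proof}[Proof of claim]
By~\ref{S2}, at least $(c^2/4-\gamma)N^{2r-2}$ pairs $(u,v)\in X\times Y$ satisfy $w_\ell(u,v)\ge\zeta$. Since $|Z|=O(N/\log N)$, only $o(N^\ell)$ sequences $z$ meet~$Z$. So $D$ has at least $\zeta^2N^{\ell+2r-2}$ walks in $X\times(W_1\setminus Z)\times\dots\times(W_\ell\setminus Z)\times Y$, and Lemma~\ref{lem:count} applies. The entries of $z$ are distinct because the sets $W_i$ are disjoint.
\end{proof}

\noindent\emph{The cycle.}
In a set $\cR$ from Claim~\ref{cl:frame}, the starts which are paired with a large set of ends form a large set. The same holds with starts and ends exchanged. Choose a $1$-frame $U^1$ disjoint from $W$, and let $\cR_1$ be its set of pairs. Let $X_1\subseteq T$ be the large set of ends which are paired in $\cR_1$ with a large set of starts. For $j=2,\dots,J$ in turn, do the following.
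\begin{enumerate}[label=(\roman*)]
\item Choose a $j$-frame $U^j$ disjoint from $W$, $U^1$, $U^{j-1}$ and the paths $P_2,\dots,P_{j-2}$ fixed so far. This is possible since, by~\eqref{eq:load}, at least $\mu|V_i|/6\ge3\lceil\eps|V_i|\rceil$ vertices of each $V_i$ lie neither in $W$ nor on these paths. Let $\cR_j$ be the set of pairs of $U^j$, and let $Y_j\subseteq S$ be the large set of starts which are paired in it with a large set of ends.
\item By Claim~\ref{cl:connect}, find a walk $u_{j-1}z_{j-1}v_j$ with $u_{j-1}\in X_{j-1}$ and $v_j\in Y_j$, where $z_{j-1}$ consists of $\ell$ distinct unused vertices of~$W$.
\item If $j\ge3$, fix a path $P_{j-1}$ in $U^{j-1}$ from $v_{j-1}$ to $u_{j-1}$, as given by Claim~\ref{cl:frame}.
\item Let $X_j:=\{u:(v_j,u)\in\cR_j\}$, which is a large subset of~$T$.
\end{enumerate}
Finally, the set $Y_1:=\{v:(v,u_1)\in\cR_1\}$ is large. So Claim~\ref{cl:connect} gives a walk $u_Jz_Jv_1$ from $X_J$ to $Y_1$ through unused vertices of~$W$. Fix paths $P_J$ in $U^J$ from $v_J$ to $u_J$ and $P_1$ in $U^1$ from $v_1$ to $u_1$, again as in Claim~\ref{cl:frame}.

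By~(i), the paths $P_1,\dots,P_J$ are pairwise disjoint and avoid~$W$. Any $r$ consecutive entries of the cyclic sequence $P_1z_1P_2z_2\dots P_Jz_J$ lie in one of these paths or in one of the connecting walks. So this sequence is a tight cycle in $G$, and it has $n$ vertices by~\eqref{eq:length}.
\end{proof}

\section{Proof of the transference, the defect and the density theorems}\label{sec:transference}

To use Theorem~\ref{thm:lift}, we need models for all colour classes which together form a colouring of the complete hypergraph. They are provided by the following variant of the dense model theorem, which is proved in Appendix~\ref{app:model}.

\begin{lemma}\label{lem:model}
Let $1/C\ll\eta,1/q,1/r$ and $p\ge C/N$. Then w.h.p., for every partition of the edges of $\Gamma\sim\bG^{(r)}(N,p)$ into $G_1,\dots,G_q$, there is a partition of the edges of $K_N^{(r)}$ into $D_1,\dots,D_q$ such that each $D_i$ is an $(\eta,p)$-model of~$G_i$.
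\end{lemma}

Taking $A=B=V^{r-1}$ in~\eqref{eq:model}, we see that every $(\eta,p)$-model $D$ of $G$ satisfies
\begin{equation}\label{eq:edges}
e(D)\le e(G)/p+\eta N^r.
\end{equation}

We prove the two Ramsey theorems together. The device of working with a lower limit, and of obtaining its convergence as a by-product, was used by Ferber and Kwan~\cite{FK} for minimum degree thresholds.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:defect}]
It suffices to treat one residue class modulo $r$, and below $m$ and $n$ always lie in this class. Let
\[
\rho:=\liminf_{m\to\infty}R_q(\cyc{m})/m.
\]
Then $\rho\ge1$, and $\rho$ is finite because $r$-graphs of bounded degree have linear Ramsey numbers for any fixed number of colours~\cite{CFKO}.

\begin{claim}\label{cl:ramsey}
For every $0<\nu\le1$ there are $\eps,C>0$ such that the following holds w.h.p.\ for $\Gamma\sim\bG^{(r)}(N,p)$, where $N=\lceil(1+\nu)\rho n\rceil$ and $p\ge C/n$. If $G$ is obtained from $\Gamma$ by deleting at most $\eps p\binom Nr$ edges, then $G\to_q\cyc{n}$.
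\end{claim}

\begin{proof}[Proof of claim]
Put $\sigma:=\nu/(4\rho)$. Choose $m$ such that $k:=R_q(\cyc{m})$ satisfies $k\le(1+\nu/4)\rho m$ and $1/k\ll\sigma,1/q,1/r$. Put $\eps:=k^{-r}/4$ and let $1/C\ll\eta\ll1/k$. Since $p\ge C/N$, w.h.p.\ $\Gamma$ satisfies Lemma~\ref{lem:model} for $q+1$ classes, and Theorem~\ref{thm:lift} with $1/(2q)$ and $\sigma$ in place of $\beta$ and~$\mu$.

Let $G_1,\dots,G_q$ be the colour classes of a colouring of $G$, let $G_0$ consist of the deleted edges, and let $D_0,\dots,D_q$ be their models. By~\eqref{eq:edges}, we have $e(D_0)\le2\eps\binom Nr$. So at least half of all $k$-sets contain no edge of~$D_0$. On each of these sets, $D_1,\dots,D_q$ induce a $q$-colouring of $K_k^{(r)}$, which contains a monochromatic $\cyc{m}$ by the choice of~$k$. Thus for some $i\in[q]$, at least $\frac1{2q}\binom Nk$ sets contain a copy of $\cyc{m}$ in~$D_i$. Finally,
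\[
\Bigl(\frac mk-\sigma\Bigr)N\ge\frac{1-\nu/2}\rho\,(1+\nu)\rho n\ge n\ge\log N,
\]
so Theorem~\ref{thm:lift} gives a copy of $\cyc{n}$ in~$G_i$.
\end{proof}

For $p=1$, the hypergraph $\Gamma$ is complete, so the conclusion of Claim~\ref{cl:ramsey} holds for all large~$n$. In particular, $R_q(\cyc{n})\le\lceil(1+\nu)\rho n\rceil$ for every $\nu$ and all large~$n$. This proves Theorem~\ref{thm:defect}(b).

For the other statements we may assume that $\mu\le1$. Take $\nu:=\mu/2$. For large $n$ we have $(1+\mu)R_q(\cyc{n})\ge N':=\lceil(1+\nu)\rho n\rceil$. Theorem~\ref{thm:main} follows by applying Claim~\ref{cl:ramsey} to the first $N'$ vertices. For Theorem~\ref{thm:defect}(a), averaging gives $N'$ vertices of $G$ which span at least $(1-\eps)\binom{N'}r$ edges, and we apply the claim to them with $p=1$.
\end{proof}

The density theorem follows in the same way, with a different black box.

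\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $1/C\ll\eta\ll1/k\ll\mu,1/r$. W.h.p.\ $\Gamma\sim\bG^{(r)}(N,p)$ has at most $(1+\eta)p\binom Nr$ edges, satisfies Lemma~\ref{lem:model} for two classes, and satisfies Theorem~\ref{thm:lift} with $\mu/4$ and $\mu/8$ in place of $\beta$ and~$\mu$.

Let $G\subseteq\Gamma$ have at least $(\alpha+\mu)p\binom Nr$ edges, and let $D$ be a model of $G$ whose complement is a model of $\Gamma\setminus G$. Applying~\eqref{eq:edges} to the complement gives $e(D)\ge(\alpha+3\mu/4)\binom Nr$. Hence at least $\frac\mu4\binom Nk$ sets of size $k$ span at least $(\alpha+\mu/2)\binom kr$ edges of~$D$. Let $m$ be the largest multiple of $r$ which is at most $(\alpha+\mu/4)k$. By the theorem of~\cite{ABCM} quoted in Section~\ref{sec:intro}, each of these sets contains~$\cyc{m}$. As $m/k-\mu/8\ge\alpha$, Theorem~\ref{thm:lift} finishes the proof.
\end{proof}

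\section{Concluding remarks}\label{sec:remarks}

We have shown that complete, almost complete and random hosts give the same asymptotic Ramsey number for tight cycles. The proof does not determine the limit in Theorem~\ref{thm:defect}(b), and we do not know whether it is always rational.

The case $p=1$ and $G=D$ of Theorem~\ref{thm:lift} is a local-to-global principle for dense hypergraphs. Principles of this kind for Hamilton cycles, under assumptions on almost all small subsets, were developed by Joos, Lang and Sanhueza-Matamala~\cite{JLS}. For Ramsey problems it is essential that a small proportion of the subsets suffices. The theorem can also be applied to the $r$-graph formed by the $r$-cliques of one colour in a coloured complete graph. The argument of Section~\ref{sec:transference} then gives Theorem~\ref{thm:defect}(b) for the $(r-1)$-st power of a cycle. It would be interesting to know whether Theorem~\ref{thm:main} holds for these powers in the random graph with $p\ge Cn^{-1/(r-1)}$.

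For $p=C/N$, the lower bound on $n$ in Theorem~\ref{thm:density} has the right order. Indeed, if $n\le\log N/(2\log C)$, then the expected number of copies of $\cyc{n}$ is at most $\sqrt N$, so w.h.p.\ all of them can be destroyed by deleting $o(N)$ edges.

Finally, one can consider cycles in which consecutive edges share exactly $j$ vertices, where $1<j<r-1$. We expect the analogue of Theorem~\ref{thm:main} to hold for them when $p\ge Cn^{j-r}$.

\appendix

\section{Proof of Lemma~\ref{lem:model}}\label{app:model}

We follow the duality approach to dense models of Gowers~\cite{Go} and of Reingold, Trevisan, Tulsiani and Vadhan~\cite{RTTV}, which was applied to colourings in~\cite{CG}.

We may assume that $\eta<1$. Put $\tau:=\eta/5$ and $s:=\lceil q^2/\tau^2\rceil$. For $A,B\subseteq V^{r-1}$, let $\psi_{A,B}$ assign to each $r$-set the proportion of its orderings $e$ which satisfy $e^-\in A$ and $e^+\in B$. Thus $e_G(A,B)=r!\sum_{e\in G}\psi_{A,B}(e)$. Let $\Omega$ be the set of triples $(i,A,B)$ with $i\in[q]$, so that $|\Omega|=q\,4^{N^{r-1}}$. For a probability distribution $\pi$ on $\Omega$, define
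\[
\phi_i^\pi:=\sum_{A,B}\pi(i,A,B)\,\psi_{A,B},\qquad\phi^\pi:=\min_{i\in[q]}\phi_i^\pi,
\]
and
\[
\operatorname{dev}(\pi):=\tbinom Nr^{-1}\Bigl(\sum_{e\in\binom Vr}\phi^\pi(e)-\frac1p\sum_{e\in\Gamma}\phi^\pi(e)\Bigr).
\]
Call $\pi$ \emph{simple} if it is the empirical distribution of a sequence of $s$ elements of~$\Omega$. There are at most $|\Omega|^s$ simple distributions. By~\eqref{eq:chernoff}, w.h.p.\ $\operatorname{dev}(\pi)\le\tau$ for all of them, and $e(\Gamma)\le2p\binom Nr$. Fix such a~$\Gamma$.

Now let $\pi$ be arbitrary, and let $\pi'$ be the empirical distribution of $s$ independent samples from~$\pi$. For each $i$ and $e$, the value $\phi_i^{\pi'}(e)$ is an average of $s$ independent $[0,1]$-valued variables with mean $\phi_i^\pi(e)$. Hence
\[
\EE\bigl|\phi^{\pi'}(e)-\phi^\pi(e)\bigr|\le\sum_{i=1}^q\EE\bigl|\phi_i^{\pi'}(e)-\phi_i^\pi(e)\bigr|\le q/\sqrt s\le\tau.
\]
It follows that $\operatorname{dev}(\pi)\le\EE\operatorname{dev}(\pi')+3\tau\le4\tau$.

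Given $G_1,\dots,G_q$, consider the following zero-sum game. The first player chooses a partition $D_1,\dots,D_q$ of the edges of $K_N^{(r)}$, the second player chooses $(i,A,B)\in\Omega$, and the first player pays
\[
\tbinom Nr^{-1}\Bigl(\sum_{e\in D_i}\psi_{A,B}(e)-\frac1p\sum_{e\in G_i}\psi_{A,B}(e)\Bigr).
\]
Against a mixed strategy $\pi$, the first player can put each $r$-set $e$ into a class $D_i$ for which $\phi_i^\pi(e)$ is smallest. The expected payment is then at most $\operatorname{dev}(\pi)\le4\tau$. By the minimax theorem, there is a random partition whose expected payment is at most $4\tau$ against every element of~$\Omega$.

This expectation depends only on the distribution of the class of each individual $r$-set. So we may assume that the classes of different $r$-sets are independent. By Hoeffding's inequality, the payment against a given element of $\Omega$ then exceeds $5\tau$ with probability at most $\exp(-2\tau^2\binom Nr)$, which is less than $1/|\Omega|$ for large~$N$. Hence some partition satisfies
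\[
e_{D_i}(A,B)-\frac1p\,e_{G_i}(A,B)\le5\tau\,r!\binom Nr\le\eta N^r
\]
for all $(i,A,B)\in\Omega$, as required.\qed

\end{document}
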